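\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\uF}{\underline F}
\newcommand{\ufF}{\underline{\mathfrak F}}
\newcommand{\ufA}{\underline{\mathfrak A}}
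\newcommand{\ua}{\underline\alpha}
\newcommand{\ub}{\underline\beta}
\newcommand{\uoo}{\underline\omega_0}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\textbf{Scaling Algebras and Non-Preserved Sectors:\\
Models Inside the Massless Free Field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact Lie group and $N$ a closed normal subgroup. By a theorem of D'Antoni and Morsella, there is a local net with DHR sectors labelled by the dual of $G$, of which exactly those in the dual of $G/N$ are preserved at short distances, and whose unique scaling limit has no further sectors. We give a short proof, in three and four spacetime dimensions. The field net is cut out of one massless free multiplet by requiring that, in small regions, some components of the test functions have many vanishing moments. Its scaling limit is then a decreasing intersection of von Neumann algebras, and is computed from a single one-particle estimate. Asymptotic nuclearity and a general theory of scaling limits of tensor products are not needed. We also determine all DHR sectors of the underlying net.
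\end{abstract}

\section{Introduction}

Buchholz and Verch~\cite{BV1} associated with every net of local observables a family of scaling limit nets, which describe the theory at short distances. Comparing the superselection sectors of a net with those of its scaling limits leads to an intrinsic notion of confinement~\cite{Bu96b}. For this comparison one has to say when a sector survives the limit, and a criterion was given by D'Antoni, Morsella and Verch~\cite{DMV}.

D'Antoni and Morsella~\cite[thm.~4.6]{DM} showed that the criterion can fail in a prescribed way: any compact Lie gauge group $G$ can be reduced in the limit to any of its quotients $G/N$. Their field net is the tensor product of a free multiplet with copies of Lutz's model~\cite{Lutz}, a subnet of a generalized free field with trivial scaling limit. Most of their work goes into proving that the scaling limit commutes with this tensor product, by way of asymptotic $p$-nuclearity, $\varepsilon$-contents and finite rank approximations uniform in the scale. To apply this result they need nuclearity bounds for both factors, and the scaling limit of the free scalar field~\cite{BV2}. The passage from fields to observables rests on work of Conti and Morsella~\cite{CM}. We know of no other proof of the theorem.

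Here we place both factors inside one dilation covariant net $\sB$, that of a massless free multiplet. For a subnet $\sF\subset\sB$, the dilations $\delta_\lambda$ carry all the algebras $\sF(\lambda O)$ back into the fixed algebra $\sB(O)$. We choose $\sF$ so that the algebras $\delta_\lambda^{-1}(\sF(\lambda O))$ decrease as $\lambda\to0$, and show that the scaling limit is their intersection. Two things have to be checked: that the unwanted fields are absent from the intersection, and that weak limits of rescaled elements of the scaling algebra are strong limits. Both follow from a pointwise bound on localized one-particle wave functions. The models are Poincar\'e covariant and weakly additive.

Several ideas are taken from earlier work. The use of two sets of fields, one of which disappears, is that of~\cite{DM}, and free multiplets were used to realize gauge groups in~\cite{DP}. Restricting the test functions more and more in small regions is the idea of Buchholz~\cite{Bu96a} and Lutz~\cite{Lutz}. Our computation of the limit adapts to subnets the result of~\cite[prop.~5.1]{BV1} that a dilation covariant net with the Haag--Swieca compactness property is its own scaling limit; see also~\cite[sec.~7.1]{BDM}. The map $\theta$ below appears in~\cite{BV2,DM}. Compactness for massless free fields is due to Buchholz and Jacobi~\cite{BJ}. We prove the form of it that we need by a multiple commutator estimate, of a kind familiar from phase space analysis (cf.~\cite{BP}).

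Section~\ref{sec:prelim} contains the definitions, and the classical facts on free fields which we quote. The estimates are proved in section~\ref{sec:estimates}, and the main result, theorem~\ref{thm:main}, in section~\ref{sec:models}. Like~\cite{DM}, we use the known fact that the gauge invariant part of a free multiplet has only the obvious sectors. A proof valid in both dimensions is included in appendix~\ref{app}.

\section{Scaling algebras, preserved sectors and free multiplets}\label{sec:prelim}

We use the definitions of~\cite{DM}. Spacetime has dimension $d=s+1\in\{3,4\}$. The letter $O$ denotes an open double cone, and $O'$ the interior of its spacelike complement. A bosonic \emph{quantum field theory with gauge action} (QFTGA) $(\sF,U,V,\Omega)$ consists of:
\begin{itemize}
\item an irreducible local net $O\mapsto\sF(O)$ of von Neumann algebras;
\item a continuous unitary representation $U$ of the translations, obeying the spectrum condition, such that $\alpha_x:=\Ad U(x)$ maps $\sF(O)$ onto $\sF(O+x)$;
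\item a continuous unitary representation $V$ of a compact group $G$, commuting with $U$, such that $\beta_g:=\Ad V(g)$ preserves each $\sF(O)$;
\item a cyclic, $V$-invariant unit vector $\Omega$ which spans the $U$-invariant vectors.
\end{itemize}
We put $\omega:=\langle\Omega,\cdot\,\Omega\rangle$. The observable net is $\sA(O):=\sF(O)^G$. We write $\fA$ for its quasi-local C$^*$-algebra and $\fA(O')$ for the C$^*$-algebra generated by the $\sA(O_1)$ with $O_1\subset O'$, and likewise for other nets. The vacuum representation $\pi_e$ of $\fA$ is its restriction to the $G$-invariant vectors. A \emph{DHR representation} of $\fA$ is one which is unitarily equivalent to $\pi_e$ on each $\fA(O')$. A \emph{DHR sector} is an equivalence class of irreducible DHR representations.

The \emph{scaling algebra} $\ufF(O)$ consists of the bounded functions $\lambda\mapsto\uF_\lambda\in\sF(\lambda O)$, $\lambda>0$, whose orbits under
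\[
\ua_x(\uF)_\lambda:=\alpha_{\lambda x}(\uF_\lambda),\qquad \ub_g(\uF)_\lambda:=\beta_g(\uF_\lambda)
\]
are continuous in the supremum norm. A \emph{scaling limit state} is a state on the quasi-local algebra $\ufF$ of the form $\uoo(\uF)=\lim_\kappa\omega(\uF_{\lambda_\kappa})$, for a net $\lambda_\kappa\to0$. With $\pi_0$ its GNS representation, the scaling limit net is $\sF_0(O):=\pi_0(\ufF(O))''$, and its outer regularization is $O\mapsto\bigcap_{O_1\supset\overline O}\sF_0(O_1)$. The same definitions, applied to $\ufA(O):=\ufF(O)^G$, give the scaling limit nets $\sA_0$ of $\sA$. If these are all isomorphic and non-abelian, $\sA$ has a \emph{unique quantum scaling limit}.

Let $\widehat G$ be the set of classes of irreducible unitary representations of $G$. A \emph{multiplet of class} $v\in\widehat G$ is a family of operators $\psi_1,\dots,\psi_{\dim v}$ with
\[
\psi_i^*\psi_j=\delta_{ij}1,\qquad \sum_j\psi_j\psi_j^*=1,\qquad \beta_g(\psi_i)=\sum_j\psi_j\,v(g)_{ji}.
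\]
The sector labelled by $v$ is \emph{preserved} in $\uoo$ if for each $O_1$ there are multiplets $\psi_j(\lambda)\in\sF(\lambda O_1)$, $\lambda>0$, of class $v$ with the following property. For all $j$, $\varepsilon>0$ and $O\supset\overline{O}_1$ there are $\uF,\uF'\in\ufF(O)$ such that
\begin{equation}\label{eq:pres}
\limsup_\kappa\Big(\|(\psi_j(\lambda_\kappa)-\uF_{\lambda_\kappa})\Omega\|+\|(\psi_j(\lambda_\kappa)-\uF'_{\lambda_\kappa})^*\Omega\|\Big)<\varepsilon.
\end{equation}

We next fix the notation for the massless free multiplet. Let $E=\bR^m$ carry an orthogonal representation of $G$. Equip the cone $C:=\{p:p_0=|\bp|>0\}$ with the measure $d^s\bp/|\bp|$, and put $X:=C\times\{1,\dots,m\}$ and $\fh:=L^2(X)$. Let $\sH$ be the symmetric Fock space over $\fh$, with vacuum $\Omega$ and Hamiltonian $H$. For $\xi\in\fh$ let $\Phi(\xi)$ be the sum of the creation and annihilation operators, and $W(\xi):=e^{i\Phi(\xi)}$. With scalar products linear in the second entry, we have
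\begin{equation}\label{eq:weyl}
[\Phi(\eta),W(\xi)]=2\Im\langle\xi,\eta\rangle\,W(\xi),\qquad
W(\xi)\Omega=\omega(W(\xi))\bigoplus_{k\ge0}\frac{i^k}{\sqrt{k!}}\,\xi^{\otimes k}.
\end{equation}
A real test function $f\in\sD(\bR^d,E)$ defines the vector $\hat f(p,j):=\int f_j(x)e^{ipx}dx$ of $\fh$. For a closed real subspace $L\subset\fh$ put $R(L):=\{W(\xi):\xi\in L\}''$. The free net is
\[
\sB(O):=R(L(O)),\qquad L(O):=\{\hat f:f\in\sD(O,E)\}^-.
\]
With the second quantized actions $U$ and $V$ it is a Poincar\'e covariant bosonic QFTGA. The maps $f\mapsto\lambda^{-(d+2)/2}f(\cdot/\lambda)$ induce a continuous unitary representation of the dilations, which fixes $\Omega$ and commutes with $V$. Its adjoint action $\delta_\lambda$ satisfies
\begin{equation}\label{eq:dil}
\delta_\lambda(\sB(O))=\sB(\lambda O),\qquad \delta_\lambda\alpha_x=\alpha_{\lambda x}\delta_\lambda.
\end{equation}
We shall also use Cauchy data. If $O$ is based on a ball in the plane $x_0=0$, the vectors $\hat f$ with $f\in\sD(O,E)$ are exactly those of the form
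\begin{equation}\label{eq:cauchy}
\xi=\tilde a+i|\bp|\,\tilde b,\qquad\text{for which}\qquad \|\xi\|^2=\int\big(|\bp|^{-1}|\tilde a|^2+|\bp|\,|\tilde b|^2\big)\,d^s\bp,
\end{equation}
where $a,b$ are $E$-valued test functions in that ball and $\tilde a(\bp):=\int a(\bx)e^{-i\bp\cdot\bx}d^s\bx$.

The following classical results are quoted without proof.
\begin{itemize}
\item[(F1)] For closed real subspaces of $\fh$ one has $\bigcap_iR(L_i)=R(\bigcap_iL_i)$ and $R(L)'=R(L')$, where $L':=\{\xi:\Im\langle\xi,L\rangle=0\}$ \cite{Ar63}.
\item[(F2)] The vacuum is cyclic and separating for each $\sB(O)$, and $\sB(O)=\fB(O')'$ \cite{Ar64}. The net is split: if $\overline O_1\subset O_2$, there is a type I factor between $\sB(O_1)$ and $\sB(O_2)$. (See \cite{Bu74,Dr,BW}, and for zero mass \cite{BJ} or \cite{EF}. We use the split property only in the appendix.)
\item[(F3)] Let $G$ act faithfully on $E$, and put $\sC(O):=\sB(O)^G$. The representation of $\fC$ on $\sH$ is $\bigoplus_{v\in\widehat G}(\dim v)\,\pi_v$, where the $\pi_v$ are pairwise inequivalent irreducible DHR representations, covariant and with finite statistics. Each $\sB(O)$ contains a multiplet of each class $v$, and $\pi_e(\sC(O))=\pi_e(\fC(O'))'$ \cite{DHR,DR}.
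\end{itemize}
In the situation of (F3), the $\pi_v$ exhaust the DHR sectors of $\sC$; see proposition~\ref{prop:complete}.

\section{Local estimates for the massless free field}\label{sec:estimates}

For an integer $n\ge0$, we say that a test function \emph{has $n$ vanishing moments} if its integral against each polynomial on $\bR^d$ of degree less than $n$ is zero. For $n=0$ this is no condition.

\begin{lemma}\label{lem:point}
For each $O$ there is $\gamma>0$ such that, with $c(p):=\gamma e^{\gamma|\bp|}$,
\[
|\hat f(p)|\le 2^{-n}c(p)\,\|\hat f\|,\qquad p\in C,
\]
for all $n\ge0$ and all $f\in\sD(O,\bR)$ with $n$ vanishing moments.
\end{lemma}

\begin{proof}
We may assume that $O$ is based on the ball $|\bx|<r$. Let $a,b$ be the Cauchy data of $\hat f$, and fix a test function $\chi$ equal to $1$ on this ball and supported in $|\bx|\le r+1$. For a smooth function $w$ on $\bR^s$, Plancherel's formula and \eqref{eq:cauchy} give
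\begin{align*}
\Big|\int aw\Big|+\Big|\int bw\Big|
&\le\|\hat f\|\Big(\int(|\bp|+|\bp|^{-1})\,|\widetilde{\chi w}|^2\,d^s\bp\Big)^{1/2}\\
&\le K\|\hat f\|\sup_{|\bx|\le r+1}\big(|w|+|\nabla w|\big),
\end{align*}
with $K$ depending only on $\chi$. The last step uses that $|\bp|^{-1}$ is locally integrable for $s\ge2$.

Fix $p\in C$. The entire function $z\mapsto\int f(x)e^{izpx}dx$ vanishes to order at least $n$ at $0$. By \eqref{eq:cauchy} it equals $\int(a+iz|\bp|b)\,e^{-iz\bp\cdot\bx}d^s\bx$ for $z>0$, hence for all $z$. On the circle $|z|=2$ it is therefore bounded by $K(1+2|\bp|)^2e^{2(r+1)|\bp|}\|\hat f\|$, which is at most $c(p)\|\hat f\|$ for a suitable $\gamma$. Now apply the Schwarz lemma at $z=1$.
\end{proof}

The case $n=0$ already yields all the phase space information that we need.

\begin{lemma}\label{lem:strong}
Let $(F_\kappa)$ be a bounded net in $\sB(O)$ such that $\sup_\kappa\|\alpha_x(F_\kappa)-F_\kappa\|\to0$ as $x\to0$. If $(F_\kappa)$ converges weakly, then it converges in the strong$^*$ topology.
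\end{lemma}

\begin{proof}
We first show that the values of the wave functions of $F\Omega$, $F\in\sB(O)$, are weakly continuous functionals of $F$. Let $q=(p,j)\in X$, and put $c(q):=c(p)$ and $|q|:=|\bp|$. By lemma~\ref{lem:point} and the Riesz theorem for real Hilbert spaces, there are $\eta_q,\zeta_q\in\fh$ of norm at most $c(q)/2$ such that
\[
\hat f(q)=2\Im\langle\hat f,\eta_q\rangle+2i\Im\langle\hat f,\zeta_q\rangle,\qquad f\in\sD(O,E).
\]
By \eqref{eq:weyl}, $B_q:=\Phi(\eta_q)+i\Phi(\zeta_q)$ satisfies $[B_q,W(\hat f)]=\hat f(q)W(\hat f)$. Define
\[
\varphi_{q_1\dots q_k}(F):=\frac{i^k}{\sqrt{k!}}\,\big\langle\Omega,[B_{q_1},[\dots,[B_{q_k},F]\dots]]\,\Omega\big\rangle,
\]
where the commutators are understood as forms on the vectors of finite particle number. Expanding them gives $2^k$ matrix elements of $F$ between such vectors, so this functional is weakly continuous. On vectors with fewer than $l$ particles, $B_q$ and $B_q^*$ are bounded by $2\sqrt l\,c(q)$. Since $l!\,(k-l)!\le k!$, it follows that
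\begin{equation}\label{eq:bound}
|\varphi_{q_1\dots q_k}(F)|\le\|F\|\prod_{i=1}^k4c(q_i).
\end{equation}
For $F=W(\hat f)$, \eqref{eq:weyl} shows that $(q_1,\dots,q_k)\mapsto\varphi_{q_1\dots q_k}(F)$ is the $k$-particle wave function of $F\Omega$. The same then holds, almost everywhere, for every $F\in\sB(O)$. Indeed, by Kaplansky's theorem and the separability of $\sH$, $F$ is the strong limit of a sequence of linear combinations of such Weyl operators, and the wave functions converge both pointwise and in $L^2$. Thus, for $T>0$,
\[
\|e^{-TH}F\Omega\|^2=\sum_{k\ge0}\int_{X^k}e^{-2T(|q_1|+\dots+|q_k|)}\,|\varphi_{q_1\dots q_k}(F)|^2\,dq_1\cdots dq_k.
\]
Fix $T$ so large that $16\int_Xc(q)^2e^{-2T|q|}dq<1$. By \eqref{eq:bound} and dominated convergence, the right hand side tends to $0$ along every bounded, weakly null sequence in $\sB(O)$. It does so along bounded, weakly null nets too, because the weak topology is metrizable on bounded sets.

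Now let $(F_\kappa)$ be as in the statement. Its weak limit obeys the same continuity bound, so after subtracting it we may assume that the limit is $0$. Let $P_\varepsilon$ be the spectral projection of $H$ for $[0,4/\varepsilon]$. As $P_\varepsilon e^{TH}$ is bounded, $P_\varepsilon F_\kappa\Omega\to0$ for each $\varepsilon>0$. Moreover $|\varepsilon^{-1}\int_0^\varepsilon e^{ity}dt|\le1/2$ for $y\ge4/\varepsilon$, so
\[
\|(1-P_\varepsilon)F_\kappa\Omega\|\le2\sup_{0\le t\le\varepsilon}\|(e^{itH}-1)F_\kappa\Omega\|,
\]
which by hypothesis tends to $0$ with $\varepsilon$, uniformly in $\kappa$. Hence $F_\kappa\Omega\to0$. Since $\Omega$ is cyclic for $\sB(O)'$, $F_\kappa\to0$ strongly. The same argument applies to $F_\kappa^*$.
\end{proof}

\section{Models with non-preserved DHR sectors}\label{sec:models}

Let $G$ be a compact Lie group and $N$ a closed normal subgroup. Choose nonzero, faithful, finite dimensional orthogonal representations $E_1$ of $G$ and $E_2$ of $G/N$. Let $\sB$ be the free net of the faithful $G$-module $E:=E_1\oplus E_2$, and $\sB^{(2)}$ that of $E_2$. We use a basis of $E$ adapted to the sum, and write accordingly $\fh=\fh_1\oplus\fh_2$ and $\sH=\sH_1\otimes\sH_2$, with $\Omega=\Omega_1\otimes\Omega_2$. Define
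\begin{align*}
\sB_n(O)&:=\{W(\hat f):f\in\sD(O,E),\text{ the $E_1$-part of $f$ has $n$ vanishing moments}\}'',\\
\sB_\infty(O)&:=1\otimes\sB^{(2)}(O).
\end{align*}
These subnets of $\sB=\sB_0$ decrease with $n$. They are stable under $G$, and covariant under Poincar\'e transformations and dilations, since affine maps preserve the degree of polynomials. Furthermore
\begin{equation}\label{eq:inter}
\bigcap_{n\ge0}\sB_n(O)=\sB_\infty(O).
\end{equation}
To see this, write $\sB_n(O)=R(L_n\oplus L^{(2)}(O))$, with $L_n\subset\fh_1$ the closed real span of the admissible $E_1$-parts. By lemma~\ref{lem:point}, each $\xi\in L_n$ satisfies $|\xi(q)|\le2^{-n}c(q)\|\xi\|$ almost everywhere. Hence $\bigcap_nL_n=\{0\}$, and \eqref{eq:inter} follows from (F1).

Let $\tau(O)$ be the proper time between the tips of $O$. Our field net is
\begin{equation}\label{eq:model}
\sF(O):=\sB_{n(O)}(O),\qquad n(O):=\lfloor1/\tau(O)\rfloor.
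\end{equation}

\begin{proposition}\label{prop:model}
$(\sF,U,V,\Omega)$ is a Poincar\'e covariant bosonic QFTGA. The nets $\sA=\sF^G$ and $\sC=\sB^G$ have the same quasi-local algebra and the same DHR representations.
\end{proposition}

\begin{proof}
Isotony and covariance hold because $\tau$ is increasing and Poincar\'e invariant. For $\tau(O)>1$ we have $\sF(O)=\sB(O)$. So $\sF$ and $\sB$ have the same quasi-local algebra, the other axioms are inherited from $\sB$, and $\fA=\fC$.

It remains to see that $\fA(O')=\fC(O')$. For this it is enough to enlarge any $O_1\subset O'$ to a double cone in $O'$ with $\tau>1$. Write $O=(x+V_+)\cap(y-V_+)$ and $O_1=(x_1+V_+)\cap(y_1-V_+)$, with $V_+$ the open forward light cone. Spacelike separation means that $y_1-x\notin V_+$ and $y-x_1\notin V_+$. By the first condition there is $\ell\in C$ with $\ell\cdot(y_1-x)\le0$. Replacing $y_1$ by $y_1+t\ell$, $t>0$, keeps this inequality, and therefore both conditions. It enlarges $O_1$ and increases $\tau(O_1)^2$ by $2t\,\ell\cdot(y_1-x_1)$, which tends to infinity with $t$.
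\end{proof}

Let $\fB_c(O)$ be the C$^*$-algebra of those elements of $\sB_\infty(O)$ whose orbits under $\alpha$ and $\beta$ are norm continuous. Averaging the generating Weyl operators over small neighbourhoods of the identity in $\bR^d\times G$ shows that $\fB_c(O)$ is strong$^*$ dense in $\sB_\infty(O)$. Averaging over $G$ then shows that $\fB_c(O)^G$ is dense in $\sB_\infty(O)^G$.

Every net $\lambda_\kappa\to0$ has a universal subnet, that is, one along which every function with values in a compact Hausdorff space converges. So each scaling limit state, of $\ufF$ or of $\ufA$, is obtained from a universal net.

\begin{theorem}\label{thm:limit}
Let $\lambda_\kappa\to0$ be a universal net. For each $\uF\in\ufF(O)$ the strong$^*$ limit
\[
\theta(\uF):=\lim_\kappa\delta_{\lambda_\kappa}^{-1}(\uF_{\lambda_\kappa})
\]
exists, and $\theta(\ufF(O))=\fB_c(O)$, $\theta(\ufA(O))=\fB_c(O)^G$. Every scaling limit net $\sF_0$ is unitarily equivalent to $\sB^{(2)}$, and every $\sA_0$ to $(\sB^{(2)})^{G/N}$ in its vacuum representation. The equivalences respect the vacuum, the translations and the gauge action. These nets coincide with their outer regularizations.
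\end{theorem}

\begin{proof}
By \eqref{eq:dil}, $\uF$ belongs to $\ufF(O)$ if and only if the operators $F_\lambda:=\delta_\lambda^{-1}(\uF_\lambda)$ are uniformly bounded, satisfy $F_\lambda\in\sB_{n(\lambda O)}(O)$, and have orbits under $\alpha$ and $\beta$ which are norm continuous uniformly in $\lambda$. In that case $(F_{\lambda_\kappa})$ converges weakly by universality, and hence strong$^*$ by lemma~\ref{lem:strong}. Since $n(\lambda O)\to\infty$ as $\lambda\to0$, the limit lies in every $\sB_n(O)$, so in $\sB_\infty(O)$ by \eqref{eq:inter}. It inherits the continuity of the orbits. Thus $\theta(\uF)\in\fB_c(O)$, and it is $G$-invariant if $\uF$ is. Conversely,
\begin{equation}\label{eq:lift}
F\in\fB_c(O)\quad\Longrightarrow\quad\big(\lambda\mapsto\delta_\lambda(F)\big)\in\ufF(O).
\end{equation}
This function is mapped to $F$ by $\theta$, and it belongs to $\ufA(O)$ if $F$ is $G$-invariant. This proves the statement on the ranges.

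Multiplication is strongly continuous on bounded sets, so $\theta$ extends to a $*$-homomorphism of $\ufF$. It intertwines $\ua,\ub$ with $\alpha,\beta$, and $\omega\circ\theta=\uoo$ because $\omega$ is dilation invariant. The GNS representations of $\uoo$ on $\ufF$ and on $\ufA$ are therefore the restrictions of $\theta$ to the respective cyclic subspaces of $\Omega$. By the density statements above, these subspaces are $\Omega_1\otimes\sH_2$ and $\Omega_1\otimes\sH_2^G$, and the local von Neumann algebras are as claimed.

Finally, both limit nets are covariant under the dilations. Let $F$ belong to the outer regularized algebra of $O$, which we may assume to be centred at the origin. For $\lambda<1$ we have $\lambda^{-1}O\supset\overline O$, so $\delta_\lambda(F)$ belongs to the algebra of $O$. Letting $\lambda\to1$ shows that $F$ does too.
\end{proof}

We can now prove the theorem of D'Antoni and Morsella. Statement (i) is slightly stronger than in~\cite{DM}, where $\widehat G$ labels a subset of the sectors.

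\begin{theorem}\label{thm:main}
Let $d\in\{3,4\}$, let $G$ be a compact Lie group and $N$ a closed normal subgroup. There is a bosonic QFTGA $(\sF,U,V,\Omega)$ with gauge group $G$ whose observable net $\sA=\sF^G$ has the following properties.
\begin{itemize}
\item[(i)] The DHR sectors of $\sA$ correspond bijectively to $\widehat G$.
\item[(ii)] The scaling limit of $\sA$ is unique and quantum.
\item[(iii)] In each scaling limit state, the sector labelled by $v\in\widehat G$ is preserved if and only if $v$ is trivial on $N$.
\item[(iv)] The DHR sectors of each scaling limit net $\sA_0$, outer regularized or not, correspond bijectively to $\widehat{G/N}$.
\end{itemize}
\end{theorem}

\begin{proof}
Take the net \eqref{eq:model}. Statement (i) follows from proposition~\ref{prop:model}, together with (F3) and proposition~\ref{prop:complete} applied to $(G,E)$. Statement (iv) follows from theorem~\ref{thm:limit} and the same two facts applied to $(G/N,E_2)$.

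By theorem~\ref{thm:limit} all scaling limits of $\sA$ are isomorphic, already as nets of C$^*$-algebras. They act irreducibly on $\sH_2^G$. This space has dimension greater than one: besides $\Omega_2$, it contains $\sum_j\xi e_j\otimes\xi e_j$ for $\xi\in L^2(C)$ and $(e_j)$ an orthonormal basis of $E_2$. So the limits are non-abelian, which gives (ii).

For (iii), suppose first that $v$ is trivial on $N$. By (F3) for $(G/N,E_2)$, there is a multiplet $\psi_j\in\sB_\infty(O_1)$ of class $v$. Then $\psi_j(\lambda):=\delta_\lambda(\psi_j)\in\sF(\lambda O_1)$ is a multiplet of class $v$. Given $j$, $\varepsilon$ and $O\supset\overline O_1$, choose $F\in\fB_c(O)$ with
\[
\|(\psi_j-F)\Omega\|+\|(\psi_j-F)^*\Omega\|<\varepsilon,
\]
and put $\uF_\lambda=\uF'_\lambda:=\delta_\lambda(F)$, as in \eqref{eq:lift}. The expression in \eqref{eq:pres} is then independent of $\kappa$ and less than $\varepsilon$.

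Suppose now that $v$ is not trivial on $N$. As $N$ is normal, the $N$-fixed vectors of $v$ form a $G$-invariant subspace, which must be zero. So $\int_Nv(g)\,dg=0$. Hence the projection $P:=\int_NV(g)\,dg$ annihilates the unit vectors $\psi_j(\lambda)\Omega$, for every choice of multiplets of class $v$. Pass to a universal subnet of $(\lambda_\kappa)$, which cannot increase the upper limit in \eqref{eq:pres}. Since $P$ commutes with the dilations and $N$ acts trivially on $\sB_\infty(O)$, each $\uF\in\ufF(O)$ satisfies
\[
\lim_\kappa\|(1-P)\uF_{\lambda_\kappa}\Omega\|=\|(1-P)\theta(\uF)\Omega\|=0.
\]
Therefore $\|(\psi_j(\lambda_\kappa)-\uF_{\lambda_\kappa})\Omega\|\ge1-\|(1-P)\uF_{\lambda_\kappa}\Omega\|\to1$, and \eqref{eq:pres} fails for $\varepsilon\le1$.
\end{proof}

\begin{Remarks}
(i) The net $\sF$ is weakly additive, like Lutz's model. Indeed, given $O$, choose $h\in\sD(O,\bR)$ with $\int h\ne0$ and put $f:=\partial_0^{\,n(O)}h$. Then $f$ has $n(O)$ vanishing moments. Also $\hat f\neq0$ almost everywhere on $C$, since on each ray it is analytic and not identically zero. If $\xi\in L^2(C)$ and $\Re\int_C\bar\xi\hat fe^{ipx}=0$ for all $x$, then $\bar\xi\hat f=0$, because $C$ and $-C$ are disjoint. So the translates of $\hat f$ span a dense real subspace of $L^2(C)$. Using this in each component gives $\bigvee_x\sF(O+x)=B(\sH)$. By the Reeh--Schlieder argument $\Omega$ is cyclic for each $\sF(O)$, so all charges are present at every finite scale. This is the only reason for letting $n(O)$ grow gradually, instead of putting $n(O)=\infty$ for small $O$.

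(ii) In \cite{BV1,DMV} the scaling algebra is also required to be continuous under Lorentz transformations. The proofs cover this variant if the translations are replaced by the Poincar\'e group in the definition of $\fB_c(O)$.

(iii) Section~4 of the arXiv version of \cite{DM} identifies $G$ with a direct product having $G/N$ as a factor. Such a decomposition need not exist, as $\bZ_2\subset\bZ_4$ shows. With the diagonal action on $E_1\oplus E_2$ none is needed. The cases $N=\{e\}$ and $N=G$ are included.
\end{Remarks}

\section{Conclusions and outlook}

In these models the loss of a charge can be read off from \eqref{eq:inter}. A region of size $\lambda$ contains the fields of the first multiplet only through test functions with about $1/\lambda$ vanishing moments. After rescaling, such test functions create almost nothing in any fixed energy range, and the scaling algebra ceases to see these fields.

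The argument depends on having a dilation covariant net around $\sF$. It does not give the general theorem of \cite{DM} on scaling limits of tensor products, or the results there on massive multiplets, which are of independent interest. As in \cite{DM}, the underlying net does not satisfy Haag duality, and preservation refers to the given field net $\sF$. We have not addressed whether sectors can be lost in a Haag dual theory, or whether the theorem holds for compact groups which are not Lie groups.

\appendix
\section{The sectors of a free multiplet}\label{app}

The following result goes back to Driessler~\cite{Dr} and Roberts~\cite[sec.~3.4.5]{Ro}, and is quoted in~\cite{DM}. The first step of the proof is Roberts' extension of a sector by means of its cocycle. The last step uses the split property much as in~\cite{Mu}.

\begin{proposition}\label{prop:complete}
In the situation of \textup{(F3)}, every irreducible DHR representation $\pi$ of $\fC$ is equivalent to some $\pi_v$.
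\end{proposition}

\begin{proof}
Let $D_r$ be the double cone based on the ball $|\bx|<r$ at time zero.

\emph{Extension to the fields.} For each $O$ choose a unitary $T_O$ with $\Ad T_O\circ\pi=\pi_e$ on $\fC(O')$. By Haag duality, and since $\pi_e$ is faithful on local algebras, $T_{O_1}T_{O_2}^*=\pi_e(z(O_1,O_2))$ for a unique local unitary $z(O_1,O_2)$. It lies in $\sC(O)$ whenever $O\supset O_1\cup O_2$, and $z(O_1,O_2)z(O_2,O_3)=z(O_1,O_3)$.

If $O_1,O_2\subset O'$, then $z(O_1,O_2)$ commutes with $\sB(O)$. Indeed, $O'$ is connected for $d\ge3$. So $O_1$ and $O_2$ are joined by a finite chain of double cones in $O'$ in which, of any two neighbours, one contains the other, and thus $z(O_1,O_2)\in\fC(O')$. It follows that
\[
\rho(F):=z(D_1,O_1)\,F\,z(D_1,O_1)^*,\qquad F\in\sB(O),\quad O_1\subset O',
\]
does not depend on $O_1$, and defines an endomorphism of $\fB$ which is normal on each $\sB(O)$. Taking $O_1=D_1$ shows that $\rho$ is the identity on $\fB(D_1')$. On $\fC$ we have $\pi_e\circ\rho=\Ad T_{D_1}\circ\pi$. So $\pi$ is contained in $\rho|_{\fC}$, regarded as a representation on $\sH$. By (F3) it now suffices to show that $\rho$ is a multiple of the identity representation of $\fB$.

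\emph{Relative commutants.} We claim that $\rho$ is the identity on $\sB(D_2)'\cap\sB(D_r)$ for $r\ge3$. By (F1) this algebra is generated by the $W(\xi)$ with $\xi\in L(D_2)'\cap L(D_r)$. Formula \eqref{eq:cauchy} assigns to each $\xi\in\fh$ a pair of real tempered distributions $a,b$, depending continuously on $\xi$. If $\xi_1$ has test functions $a_1,b_1$ as data, then
\[
\Im\langle\xi,\xi_1\rangle=(2\pi)^s\int(a\cdot b_1-b\cdot a_1).
\]
So the data of $\xi\in L(D_2)'\cap L(D_r)$ are supported in $2\le|\bx|\le r$. Mollify them and apply a partition of unity. This approximates $\xi$ in norm by finite sums of vectors from spaces $L(O)$ with $O\subset D_1'\cap D_{r+1}$. The Weyl operators of these sums are fixed by $\rho$, and the claim follows from normality on $\sB(D_{r+1})$.

\emph{Splitting.} By (F2) there is a type I factor $\sN$ with $\sB(D_2)\subset\sN\subset\sB(D_3)$. Write $\sH=\sK_1\otimes\sK_2$ with $\sN=B(\sK_1)\otimes1$. For $r\ge3$ we then have $\sB(D_r)=B(\sK_1)\,\bar\otimes\,\sM_r$, and the union of the von Neumann algebras $\sM_r$ is irreducible on $\sK_2$. By the previous step $\rho$ fixes each $1\otimes\sM_r$ pointwise. Hence $\rho(\sN)$ commutes with all of them, and so $\rho(\sN)\subset\sN$. Let $\sigma$ be the resulting normal endomorphism of $B(\sK_1)$. By local normality, $\rho=\sigma\otimes\mathrm{id}$ on each $\sB(D_r)$. Thus $\rho$ extends to a normal representation of $B(\sH)$, and is a multiple of the identity representation.
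\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ar63} H.~Araki, \emph{A lattice of von Neumann algebras associated with the quantum theory of a free Bose field}, J. Math. Phys. \textbf{4} (1963), 1343--1362.
\bibitem{Ar64} H.~Araki, \emph{Von Neumann algebras of local observables for free scalar field}, J. Math. Phys. \textbf{5} (1964), 1--13.
\bibitem{BDM} H.~Bostelmann, C.~D'Antoni and G.~Morsella, \emph{On dilation symmetries arising from scaling limits}, Commun. Math. Phys. \textbf{294} (2010), 21--60, arXiv:0812.4762.
\bibitem{Bu74} D.~Buchholz, \emph{Product states for local algebras}, Commun. Math. Phys. \textbf{36} (1974), 287--304.
\bibitem{Bu96a} D.~Buchholz, \emph{Phase space properties of local observables and structure of scaling limits}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{64} (1996), 433--459, arXiv:hep-th/9505130.
\bibitem{Bu96b} D.~Buchholz, \emph{Quarks, gluons, colour: facts or fiction?}, Nucl. Phys. B \textbf{469} (1996), 333--353.
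\bibitem{BJ} D.~Buchholz and P.~Jacobi, \emph{On the nuclearity condition for massless fields}, Lett. Math. Phys. \textbf{13} (1987), 313--323.
\bibitem{BP} D.~Buchholz and M.~Porrmann, \emph{How small is the phase space in quantum field theory?}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{52} (1990), 237--257.
\bibitem{BV1} D.~Buchholz and R.~Verch, \emph{Scaling algebras and renormalization group in algebraic quantum field theory}, Rev. Math. Phys. \textbf{7} (1995), 1195--1239, arXiv:hep-th/9501063.
\bibitem{BV2} D.~Buchholz and R.~Verch, \emph{Scaling algebras and renormalization group in algebraic quantum field theory. II. Instructive examples}, Rev. Math. Phys. \textbf{10} (1998), 775--800, arXiv:hep-th/9708095.
\bibitem{BW} D.~Buchholz and E.~H.~Wichmann, \emph{Causal independence and the energy-level density of states in local quantum field theory}, Commun. Math. Phys. \textbf{106} (1986), 321--344.
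\bibitem{CM} R.~Conti and G.~Morsella, \emph{Scaling limit for subsystems and Doplicher--Roberts reconstruction}, Ann. Henri Poincar\'e \textbf{10} (2009), 485--511, arXiv:0808.1141.
\bibitem{DM} C.~D'Antoni and G.~Morsella, \emph{Scaling algebras and superselection sectors: study of a class of models}, Rev. Math. Phys. \textbf{18} (2006), 565--594, arXiv:math-ph/0511072.
\bibitem{DMV} C.~D'Antoni, G.~Morsella and R.~Verch, \emph{Scaling algebras for charged fields and short-distance analysis for localizable and topological charges}, Ann. Henri Poincar\'e \textbf{5} (2004), 809--870, arXiv:math-ph/0307048.
\bibitem{DHR} S.~Doplicher, R.~Haag and J.~E.~Roberts, \emph{Fields, observables and gauge transformations I}, Commun. Math. Phys. \textbf{13} (1969), 1--23.
\bibitem{DP} S.~Doplicher and G.~Piacitelli, \emph{Any compact group is a gauge group}, Rev. Math. Phys. \textbf{14} (2002), 873--885, arXiv:hep-th/0204230.
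\bibitem{DR} S.~Doplicher and J.~E.~Roberts, \emph{Fields, statistics and non-abelian gauge groups}, Commun. Math. Phys. \textbf{28} (1972), 331--348.
\bibitem{Dr} W.~Driessler, \emph{Duality and absence of locally generated superselection sectors for CCR-type algebras}, Commun. Math. Phys. \textbf{70} (1979), 213--220.
\bibitem{EF} J.-P.~Eckmann and J.~Fr\"ohlich, \emph{Unitary equivalence of local algebras in the quasifree representation}, Ann. Inst. H. Poincar\'e A \textbf{20} (1974), 201--209.
\bibitem{Lutz} M.~Lutz, \emph{Ein lokales Netz ohne Ultraviolettfixpunkte der Renormierungsgruppe}, Diploma thesis, Universit\"at Hamburg, 1997.
\bibitem{Mu} M.~M\"uger, \emph{Superselection structure of massive quantum field theories in $1+1$ dimensions}, Rev. Math. Phys. \textbf{10} (1998), 1147--1170.
\bibitem{Ro} J.~E.~Roberts, \emph{Lectures on algebraic quantum field theory}, in: The algebraic theory of superselection sectors (D.~Kastler, ed.), World Scientific, 1990, 1--112.
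\end{thebibliography}

\end{document}
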